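\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ss}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Nt}{\widetilde N}
\newcommand{\Lip}{\mathrm{Lip}}

\title{On the Strong Feller Property of Degenerate Regime-Switching Jump Diffusions with Jumps of Infinite Activity}
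\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work studies the strong Feller property of regime-switching jump diffusions with countably many regimes, degenerate diffusion matrices and an arbitrary jump measure. The property is derived from H\"ormander's condition on the diffusion part. The jump coefficient is only Lipschitz in mean square, and the switching rates are only measurable and locally bounded. The proof combines an approximate integration by parts with a lemma of Allard type. It follows that a strong Feller diffusion with analytic coefficients stays strong Feller when L\'evy jumps of infinite activity are added. For $C^\infty$ coefficients this is shown to fail for every L\'evy process of infinite activity. Exponential ergodicity is obtained as an application.

\medskip
\noindent{\bf 2020 Subject Classification.} 60J25, 60J60, 60J76, 60H07.
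\end{abstract}

\section{Introduction}

Many models with random structural changes are driven by a degenerate Brownian noise. Langevin equations and chains of oscillators are typical: the noise acts on a few coordinates and the drift carries it to the others. If such a system also jumps and switches between regimes, one would like to know whether the smoothing effect of its diffusion part survives. The strong Feller property expresses this effect, and it is the usual first step towards ergodicity.

\citet[Theorem 5.2]{XZ} proved that a regime-switching jump diffusion with countable regimes is strong Feller when the diffusion part of each regime is strong Feller and has a density. They assumed Lipschitz switching rates of finite range and a \emph{finite} jump measure $\Pi$. The conditions on the rates have since been relaxed. \citet{Zhang} allows locally bounded rates for switching diffusions, and \citet{XZW} allow bounded Borel rates for Hamiltonian systems. The finiteness of $\Pi$ has been harder to remove. \citet{XYZ} and \citet{KZ} treat infinite $\Pi$, even with non-Lipschitz coefficients, but need an elliptic diffusion matrix. The degenerate systems of \citet{XZZ} have finite $\Pi$, and those of \citet{Cheng} have no jumps in the continuous component. Without switching, \citet{Cass} obtained smooth densities under H\"ormander's condition, for smooth jump coefficients and under restrictions on the jump measure. In \citet{Kulik}, \citet{DPSZ} and \citet{HPZ} the smoothing comes from the jumps themselves, which must therefore be nondegenerate.

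This paper determines to what extent the finiteness of $\Pi$ is needed. The main result, Theorem \ref{main}, shows that H\"ormander's condition on the diffusion part gives the strong Feller property for arbitrary $\Pi$. The jump coefficient need not be differentiable, and the jump maps need not be invertible. Brackets with the drift may be used once the compensator of the jumps is accounted for (Definition \ref{adm}). For multiplicative noise this covers every L\'evy measure and every locally Lipschitz coefficient. Theorem \ref{analytic} deduces that, for analytic diffusion coefficients, the strong Feller property of the diffusion part is enough. Theorem \ref{counter} shows that for $C^\infty$ coefficients it is not: \emph{every} L\'evy process of infinite activity destroys the strong Feller property of some smooth diffusion.

With infinite activity there is no first jump on which to condition. With Lipschitz jumps the Malliavin matrix is not differentiable and need not depend continuously on the starting point. We prove instead the approximate integration by parts inequality
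\[
|\E[\chi(X_T)\partial_j\varphi(X_T)]|\le \e\|\nabla\varphi\|_\infty+K_\e\|\varphi\|_\infty\qquad\text{for every }\e>0,
\]
where $\chi$ is a cutoff function. Brackets are generated by separating the parts of a semimartingale, as in the classical proof of H\"ormander's theorem (see \citealp{Nualart}). Here this is done for weak limits, and no Jacobian is inverted. An argument from geometric measure theory, due to \citet{Allard} and \citet{DPR}, then turns the inequality into uniform absolute continuity.

Section \ref{form} gives the formulation. Section \ref{s2} states the main theorem and reduces it to a single regime. Section \ref{s3} contains the criterion for absolute continuity, and Section \ref{s4} completes the proof. Section \ref{s5} compares analytic and smooth coefficients. Section \ref{s6} treats exponential ergodicity, and Section \ref{s7} closes with some remarks.

\subsection{Formulation}\label{form}

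Let $\Ss=\{0,1,2,\dots\}$ carry the discrete topology. Let $B$ be an $m$-dimensional Brownian motion. Let $N$ be an independent Poisson random measure on $[0,\infty)\times U$ with $\sigma$-finite characteristic measure $\Pi$, and write $\Nt=N-\dd t\,\Pi$. Fix $U_0\subset U$ with $\Pi(U\setminus U_0)<\infty$. We consider the process $Z=(X,\La)$ on $\R^d\times\Ss$ given by
\begin{equation}\label{sde}
\begin{aligned}
\dd X_t={}&b(Z_t)\,\dd t+\sigma(Z_t)\,\dd B_t+\int_{U_0}c(Z_{t-},u)\,\Nt(\dd t,\dd u)\\
&+\int_{U\setminus U_0}c(Z_{t-},u)\,N(\dd t,\dd u),
\end{aligned}
\end{equation}
where $\La$ moves from $k$ to $l\ne k$ at rate $q_{kl}(X_{t-})\ge0$. Put $q_k=\sum_{l\neq k}q_{kl}$. The switches are driven by a further independent Poisson measure $N_1$ on $[0,\infty)^2$ with Lebesgue intensity. In regime $k$, an atom $(t,r)$ causes a switch to $l$ if $r$ lies in the $l$th of the consecutive intervals of lengths $q_{kl}(X_{t-})$ that partition $[0,q_k(X_{t-}))$.

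\begin{Assumption}\label{A}
The functions $c$ and $q_{kl}$ are measurable. For each $k$, the function $q_k$ is locally bounded, and the maps $b(\cdot,k)$, $\sigma(\cdot,k)$ and $x\mapsto c(x,k,\cdot)\in L^2(U_0,\Pi)$ are locally Lipschitz.
\end{Assumption}

This assumption is in force throughout. It is implied by Assumptions 1.1 and 1.2 of \citet{XZ}. While $Z$ stays in a compact set, only finitely many atoms of $N_1$, and of $N$ outside $U_0$, can affect it in finite time. Interlacing therefore gives a pathwise unique strong Markov solution up to its lifetime $\zeta$, the limit of the exit times from compact sets. We do not assume $\zeta=\infty$, and we set $P_tf(z)=\E_z[f(Z_t);t<\zeta]$. The solution of \eqref{sde} with $\La\equiv k$ is denoted by $X^{(k)}$.

A process is \emph{strong Feller at $z$} if $P_tf$ is continuous at $z$ for all $t>0$ and all bounded Borel $f$. It is \emph{strong Feller} if this holds at every point. We write $|A|$ for Lebesgue measure, $DV$ for the Jacobian matrix, and $[V,W]=DW\,V-DV\,W$ for the Lie bracket. The norm $\|F\|_{\Lip(G)}$ is the sum of the supremum of $|F|$ and the Lipschitz constant of $F$ on $G$.

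\section{Strong Feller Property: Regime-Switching Jump Diffusions}\label{s2}

The coefficient $b$ depends on the choice of $U_0$, and the compensator in \eqref{sde} can cancel it. A bracket condition must therefore refer to the drift that acts between jumps. Fix $k$ and omit it from the coefficients.

\begin{Definition}\label{adm}
A $C^\infty$ vector field $b_0$ is an \emph{admissible drift} for regime $k$ if, for each ball $G$ and each $\eta>0$, there is a bounded measurable $w:U_0\to\R$ with $\Pi\{w\ne0\}<\infty$ such that
\begin{equation}\label{admeq}
\|(1-w)c\|_{\Lip(G)}+\Big\|b-\int_{U_0}wc\,\dd\Pi-b_0\Big\|_{\Lip(G)}<\eta .
\end{equation}
In the first term, $(1-w)c$ is regarded as a map into $L^2(U_0,\Pi)$.
\end{Definition}

Suppose the columns $\sigma_1,\dots,\sigma_m$ of $\sigma(\cdot,k)$ are $C^\infty$. Let $\HH_k$ be the smallest family of vector fields that contains them and is closed under $W\mapsto[\sigma_i,W]$, $1\le i\le m$, and under
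\[
W\mapsto[\sigma_0,W],\qquad \sigma_0=b_0-\tfrac12\sum_{i=1}^mD\sigma_i\,\sigma_i,
\]
for every admissible drift $b_0$. If there is no admissible drift, only the brackets among $\sigma_1,\dots,\sigma_m$ are used.

\begin{Theorem}\label{main}
Suppose Assumption \ref{A} holds, and let $(x,k)\in\R^d\times\Ss$.
\begin{enumerate}
\item[(i)] $(X,\La)$ is strong Feller at $(x,k)$ if and only if $X^{(k)}$ is strong Feller at $x$. When $\Pi$ is finite, this holds if and only if the diffusion with coefficients $b(\cdot,k)-\int_{U_0}c(\cdot,k,u)\Pi(\dd u)$ and $\sigma(\cdot,k)$ is strong Feller at $x$.
\item[(ii)] Let $\Pi$ be arbitrary. If $\sigma(\cdot,k)$ is $C^\infty$ and $\HH_k$ spans $\R^d$ at $x$, then $(X,\La)$ is strong Feller at $(x,k)$.
\item[(iii)] If the hypothesis of (ii) holds at every $(x,k)$, then each $P_t(z,\cdot)$, $t>0$, has a density with respect to the product of Lebesgue and counting measure.
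\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (i), with $U_0=\emptyset$, contains Theorem 5.2 of \citet{XZ}. It drops the density, the growth conditions, the continuity of the rates and the finite range, and it adds the converse. This part is elementary. Its sufficiency half is close to \citet[Theorem 3.1]{Zhang} and \citet[Lemma 5.1]{XZW}, and a partial converse for state-independent switching is in \citet{Shao}. The substance of the theorem lies in (ii) and (iii).
\end{Remark}

The next proposition identifies admissible drifts in the usual situations.

\begin{Proposition}\label{drifts}
In each case below, $b_0$ is admissible provided it is $C^\infty$.
\begin{enumerate}
\item[(a)] (Finite variation.) For each ball $G$, $\|c(\cdot,u)\|_{\Lip(G)}\le\ell_G(u)$ with $\ell_G\in L^1\cap L^2(U_0,\Pi)$, and $b_0=b-\int_{U_0}c\,\dd\Pi$.
\item[(b)] (Symmetric jumps.) The same bound holds with $\ell_G\in L^2(U_0,\Pi)$, there are sets $U_j\uparrow U_0$ of finite measure with $\int_{U_j}c\,\dd\Pi\equiv0$, and $b_0=b$.
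\item[(c)] (Arbitrary L\'evy noise.) $\Pi$ is a L\'evy measure on $\R^r$, $U_0=\{0<|u|\le1\}$, $c(x,u)=g(x)u$ with $g$ locally Lipschitz, and $b_0=b-g\gamma$. Here $\gamma\in\R^r$ is any vector such that $\xi\cdot\gamma=\int_{U_0}\xi\cdot u\,\Pi(\dd u)$ for all $\xi$ for which the integral converges absolutely.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (a) and (b), take $w=\one_{U_j}$ along an exhaustion of $U_0$ and use dominated convergence. For (c), it suffices that $(1,\gamma)$ lie in the closure of the subspace $\{(w,\int wu\,\dd\Pi)\}$ of $L^2(U_0,|u|^2\Pi)\times\R^r$, with $w$ as in Definition \ref{adm}. If $(h,\xi)$ is orthogonal to this subspace, then $h(u)|u|^2=-\xi\cdot u$ a.e. Since $|u|^2\Pi$ is finite on $U_0$, the function $\xi\cdot u$ is then $\Pi$-integrable on $U_0$. So the inner product of $(h,\xi)$ with $(1,\gamma)$ is $-\int_{U_0}\xi\cdot u\,\dd\Pi+\xi\cdot\gamma=0$.
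\end{proof}

A vector $\gamma$ as in (c) always exists, since the relevant $\xi$ form a subspace.

\begin{Example}
Let $L$ be a symmetric L\'evy process without Gaussian part, and consider
\[
\dd X^1_t=F(Z_t)\,\dd t+\dd B_t+g_1(Z_{t-})\,\dd L_t,\qquad
\dd X^{i}_t=X^{i-1}_t\,\dd t+g_{i}(Z_{t-})\,\dd L_t,\quad 2\le i\le d.
\]
Let $F(\cdot,k)$ be smooth and each $g_i(\cdot,k)$ locally Lipschitz. The displayed drift is admissible, and its iterated brackets with $e_1$ form a triangular basis. Hence the process is strong Feller and has densities, for all locally bounded Borel switching rates. The jumps may act on every coordinate and may be degenerate.
\end{Example}

We now localize. Fix $(x,k)$, an open ball $G$ centered at $x$, and $\kappa\in C_c^\infty(\R^d)$ equal to $1$ on $G$. Let $\widehat X$, with semigroup $\widehat P_t$, solve
\begin{equation}\label{cut}
\dd\widehat X_t=(\kappa b)(\widehat X_t)\,\dd t+(\kappa\sigma)(\widehat X_t)\,\dd B_t+\int_{U_0}(\kappa c)(\widehat X_{t-},u)\,\Nt(\dd t,\dd u),
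\end{equation}
with the coefficients of regime $k$. These coefficients are bounded and globally Lipschitz.

\begin{Lemma}\label{local}
There is $C$ such that, for all $y$ in a neighborhood of $x$, all $s>0$ and all Borel $g$ with $|g|\le1$,
\begin{equation}\label{close}
|P_sg(y,k)-\widehat P_s[g(\cdot,k)](y)|\le Cs .
\end{equation}
Consequently $Z$ is strong Feller at $(x,k)$ if and only if $\widehat X$ is strong Feller at $x$.
\end{Lemma}

\begin{proof}
We have $Z=(\widehat X,k)$ until one of three events occurs: $\widehat X$ leaves $G$, $N$ has an atom outside $U_0$, or $N_1$ has an atom $(t,r)$ with $r\le\sup_Gq_k$. For $y$ near $x$, each occurs by time $s$ with probability $O(s)$, the first by Doob's inequality. This gives \eqref{close}.

Suppose $\widehat X$ is strong Feller at $x$, and let $|f|\le1$. Apply \eqref{close} to $g=P_{t-s}f$ and let $s\downarrow0$. Near $x$, the function $P_tf(\cdot,k)$ is then a uniform limit of functions continuous at $x$. For the converse take $g(y,l)=\widehat P_{t-s}f(y)$.
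\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The processes $Z$ and $X^{(k)}$ have the same $\widehat X$, so Lemma \ref{local} gives the first assertion. If $\Pi$ is finite, then $\int_{U_0}c\,\dd\Pi$ is locally Lipschitz. Move it into the drift, replace $U_0$ by $\emptyset$, and apply the lemma again.
\end{proof}

\section{A Criterion for Absolute Continuity}\label{s3}

The following lemma is a quantitative form of the strong constancy lemma of \citet{Allard}. The use of positivity together with a weak $L^1$ bound follows \citet{DPR}; see \citet{BW} for a related quantitative statement. We prove the version needed here.

\begin{Lemma}\label{allard}
Let $\mu$ be a positive measure on $\R^d$ of mass at most $1$, and let $0<\e\le1\le K$. Suppose that
\[
\Big|\int\partial_j\varphi\,\dd\mu\Big|\le\e\|\nabla\varphi\|_\infty+K\|\varphi\|_\infty\qquad(\varphi\in C_c^\infty,\ 1\le j\le d).
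\]
Then $\mu(A)\le C_d\big(\e^{1/(d+2)}+(K^d|A|)^{1/(d+1)}\big)$ for every Borel set $A$.
\end{Lemma}

\begin{proof}
The dilation $x\mapsto Kx$ reduces the claim to $K=1$. By the Hahn--Banach and Riesz theorems, $\partial_j\mu=\lambda_j+\operatorname{div}\nu_j$ for a signed measure $\lambda_j$ of total variation at most $1$ and a vector measure $\nu_j$ of total variation at most $\e$. It suffices to treat open $A$. By mollification we may then assume that $\mu,\lambda_j,\nu_j$ are smooth integrable functions.

Take a smooth partition of unity $\psi_z=\psi(\cdot-z)\ge0$, $z\in\mathbb Z^d$, with $\psi_z$ supported in $Q_z=z+(-1,1)^d$. Then
\[
\partial_j(\psi_z\mu)=f_{z,j}+\operatorname{div}(\psi_z\nu_j),\qquad f_{z,j}=\psi_z\lambda_j+\mu\,\partial_j\psi_z-\nabla\psi_z\cdot\nu_j .
\]
Put $a_z=\sum_j\|\psi_z\nu_j\|_1$ and $m_z=a_z+\sum_j\|f_{z,j}\|_1$. Then $\sum_za_z\le d\e$ and $\sum_zm_z\le C$.

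Fix $z$, drop it from the notation, and let $Q'=z+(-2,2)^d$. With $\Phi$ the fundamental solution of the Laplacian,
\[
\psi\mu=h+v,\qquad h=\sum_j\partial_j\Phi*f_j,\qquad v=\sum_j\partial_j\Phi*\operatorname{div}(\psi\nu_j).
\]
Choose $\psi'\in C_c^\infty(Q')$ with $\one_Q\le\psi'\le1$, and let $p=(d+1)/d$. Then
\[
\|h\|_{L^p(Q')}\le Cm,\qquad |\{|v|>s\}|\le Ca/s,\qquad\Big|\int\psi'v\Big|\le Ca .
\]
The first bound holds because $\nabla\Phi\in L^p_{\rm loc}$. The second is the Calder\'on--Zygmund weak type $(1,1)$ estimate. The third follows by moving the derivatives onto $\psi'$.

Since $\psi\mu\ge0$, we have $v^-\le|h|$. H\"older's inequality gives, for every $s>0$,
\[
\int_{Q'}v^-\le Cs+\int_{Q'\cap\{|v|>s\}}|h|\le Cs+Cm(a/s)^{1/(d+1)} .
\]
If $a>0$, take $s=a^\theta m^{1-\theta}$ with $\theta=1/(d+2)$; if $a=0$, then $v=0$. We obtain
\[
\int_Q|v|\le\int\psi'v+2\int\psi'v^-\le Ca^\theta m^{1-\theta}.
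\]
Hence $\int_A\psi_z\mu\le Ca_z^\theta m_z^{1-\theta}+Cm_z|A|^{1/(d+1)}$. Sum over $z$ and use H\"older's inequality once more.
\end{proof}

\section{Strong Feller Property: Jump Diffusions}\label{s4}

In this section $X^x$ is the solution of \eqref{cut} started at $x$, and we omit $\kappa$ from the notation. Thus $\sigma_i\in C_c^\infty$, and $b$ and $c$ are bounded and Lipschitz. Each admissible drift $b_0$ is replaced by $\kappa b_0$, so that \eqref{admeq} holds with $\R^d$ in place of the ball. Let $\HH$ be the family of brackets generated by these fields, and let $O$ be the open set on which it spans $\R^d$. The fields of $\HH$ agree with those of $\HH_k$ on $G$. We use the augmented filtration generated by $(B,N)$.

\begin{Proposition}\label{ibp}
Let $T>0$, let $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, and let $\mathcal K\subset\R^d$ be compact. For every $\e>0$ there is $K$ such that
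\[
|\E[(\chi\,\partial_j\varphi)(X^x_T)]|\le\e\|\nabla\varphi\|_\infty+K\|\varphi\|_\infty\qquad(x\in\mathcal K,\ \varphi\in C_c^\infty,\ 1\le j\le d).
\]
\end{Proposition}

We argue by contradiction. If the proposition fails, there are $\e>0$, an index $j$, points $x_n\to x$, and $\varphi_n\in C_c^\infty$ such that
\[
\|\nabla\varphi_n\|_\infty=1,\qquad\|\varphi_n\|_\infty\le1/n,\qquad|\E[(\chi\,\partial_j\varphi_n)(X_T^{x_n})]|>\e .
\]
Mollify $b$ and $c$ in the space variable at a scale $\delta_n\le1/n$, obtaining $b_n$ and $c_n$. Let $X^n$ solve the mollified equation from $x_n$. Solutions are stable in $L^2$ under uniform perturbations of the coefficients, so we can take $\delta_n$ small enough that
\begin{equation}\label{contra}
|\E[(\chi\,\partial_j\varphi_n)(X^n_T)]|>\e .
\end{equation}
For the same reason $X^n_T\to X_T^x$ in $L^2$. The maps $b_n$ and $c_n:\R^d\to L^2(U_0,\Pi)$ are smooth. They and their first derivatives are bounded uniformly in $n$. Below, $C$ never depends on $n$.

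Call a semimartingale \emph{regular} if it is the sum of an integral $\int a_t\,\dd t$ with $|a_t|\le C$ and a martingale whose angle bracket has density at most $C$. Its increments over an interval of length $\Delta$ are $O(\sqrt\Delta)$ in $L^2$. The processes $X^n$ are regular, and so are the matrix processes
\[
M^n_t=\int_0^tDb_n(X^n_v)\,\dd v+\sum_i\int_0^tD\sigma_i(X^n_v)\,\dd B^i_v+\int_0^t\!\!\int_{U_0}Dc_n(X^n_{v-},u)\,\Nt(\dd v,\dd u).
\]

Let $H$ be an adapted c\`adl\`ag $\R^d$-valued process on $[0,T]$ for which
\[
\|H\|_*:=\E\Big[\Big(|H_T|^2+\int_0^T|H_t|^2\dd t\Big)^{1/2}\Big]<\infty .
\]
Solve the linearized equation with forcing $H$, and define a random variable $\ell_n(H)$ by
\begin{equation}\label{lin}
Y_t=H_t+\int_0^t\dd M^n_v\,Y_{v-},\qquad \ell_n(H)=\nabla\varphi_n(X^n_T)\cdot Y_T .
\end{equation}
The process $J=Y-H$ satisfies, by Lenglart's and Young's inequalities,
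\[
\E\sup_{v\le t}|J_v|\le C\,\E\Big(\int_0^t|Y_v|^2\dd v\Big)^{1/2}\le C\|H\|_*+\tfrac12\E\sup_{v\le t}|J_v|+C\int_0^t\E|J_v|\,\dd v .
\]
After localization, Gronwall's inequality gives
\begin{equation}\label{lbound}
\E|\ell_n(H)|\le C\|H\|_* .
\end{equation}
Uniqueness in \eqref{lin} gives two further facts. If $H=0$ on $[0,r)$ and $\Theta$ is bounded and $\F_r$-measurable, then $\ell_n(\Theta H)=\Theta\ell_n(H)$. If $H$ is constant on $[s,T]$, then
\begin{equation}\label{restart}
\ell_n(H)=\ell_n(Y_s\one_{[s,T]}).
\end{equation}

Call a sequence $(H^n)$ \emph{null} if $\E[\Theta\,\ell_n(H^n)]\to0$ for every bounded $\F_T$-measurable $\Theta$. Null sequences form a vector space. Let $\WW$ be the vector space of $C_c^\infty$ vector fields $W$ such that $(W(X^n_r)\one_{[r,T]})$ is null for every $r\in[0,T]$. We shall use three rules.
\begin{itemize}
\item[(R1)] Suppose that for each $\eta>0$ there is a null sequence $(\widetilde H^n)$ with $\limsup_n\|H^n-\widetilde H^n\|_*\le\eta$. Then $(H^n)$ is null.
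\item[(R2)] Suppose the $\xi_n$ are $\F_r$-measurable and bounded in $L^2$, and $(\xi_n\one_{[r,T]})$ is null. Then $(\Theta\xi_n\one_{[r,T]})$ is null for every $\Theta\in L^2(\F_r)$.
\item[(R3)] Let $W\in C_c^\infty$. If $\big(\int_0^\cdot\one_{(r,s]}(v)W(X^n_v)\,\dd v\big)$ is null for all $0\le r<s\le T$, then $W\in\WW$.
\end{itemize}
Rule (R1) follows from \eqref{lbound}. Rule (R2) is clear for bounded $\Theta$, and follows in general by truncation and (R1). For (R3), the integral divided by $s-r$ is within $C\sqrt{s-r}$ of $W(X^n_t)\one_{[t,T]}$ in $\|\cdot\|_*$, for any $t\in[r,s]$. So (R1) applies.

\begin{Lemma}\label{start}
The fields $\sigma_1,\dots,\sigma_m$ belong to $\WW$.
\end{Lemma}

\begin{proof}
Let $h=\one_{(r,s]}$ and $H^n=\int_0^\cdot h\,\sigma_i(X^n)\,\dd v$. Let $X^{n,\theta}$ be the solution obtained when $B^i$ is replaced by $B^i+\theta\int_0^\cdot h\,\dd v$. The coefficients are smooth, so $X^{n,\theta}_T$ is differentiable in $L^2$ at $\theta=0$. Its derivative is $Y_T$, where $Y$ solves \eqref{lin} with forcing $H^n$.

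Let $\Theta=\Theta_1\exp(\sqrt{-1}\int_0^Tf\cdot\dd B)$, where $f\in L^2([0,T];\R^m)$ and $\Theta_1$ is a bounded functional of $N$. Differentiating the Cameron--Martin formula for $\E[\Theta\varphi_n(X^{n,\theta}_T)]$ gives
\[
\E[\Theta\,\ell_n(H^n)]=\E\Big[\varphi_n(X^n_T)\,\Theta\Big(\int_0^Th\,\dd B^i-\sqrt{-1}\int_0^Thf_i\,\dd v\Big)\Big].
\]
This tends to $0$ because $\|\varphi_n\|_\infty\to0$. Such $\Theta$ are total in $L^2(\F_T)$, and $\ell_n(H^n)$ is bounded in $L^2$ by Gronwall's inequality. Hence $(H^n)$ is null, and (R3) applies.
\end{proof}

Now fix $W\in\WW$ and $0\le r<s\le T$. Define $\Gamma^n=0$ on $[0,r]$,
\[
\Gamma^n_t=W(X^n_t)-W(X^n_r)-\int_{(r,t]}\dd M^n_v\,W(X^n_{v-})\qquad(r\le t\le s),
\]
and $\Gamma^n_t=\Gamma^n_s$ for $t\ge s$. Put $W_i=[\sigma_i,W]$. By It\^o's formula, on $(r,s]$,
\begin{equation}\label{ito}
\dd\Gamma^n_t=\sum_iW_i(X^n_t)\,\dd B^i_t+\int_{U_0}g_n(X^n_{t-},u)\,\Nt(\dd t,\dd u)+a_n(X^n_t)\,\dd t,
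\end{equation}
where
\begin{gather*}
\rho_n(x,u)=W(x+c_n(x,u))-W(x)-DW(x)c_n(x,u),\qquad g_n=\rho_n+[c_n,W],\\
a_n=[b_n,W]+\tfrac12\sum_iD^2W(\sigma_i,\sigma_i)+\int_{U_0}\rho_n\,\dd\Pi .
\end{gather*}
Since $|\rho_n|\le C|c_n|^2$ and $|g_n|\le C(|c_n|+|Dc_n|)$, the process $\Gamma^n$ is regular. We write $[\![\cdot,\cdot]\!]$ for quadratic covariation.

\begin{Lemma}\label{cov}
The sequence $(\Gamma^n)$ is null. So is $([\![\Gamma^n,S]\!])$ when $S=B^i$, and when $S=\int_0^\cdot\int_{U_0}w(u)N(\dd v,\dd u)$ with $w$ bounded and $\Pi\{w\ne0\}<\infty$.
\end{Lemma}

\begin{proof}
Let $Y$ solve \eqref{lin} with forcing $W(X^n_r)\one_{[r,T]}$, and put $R_t=W(X^n_t)-Y_t$ for $t\in[r,s]$. Then
\[
R_t=\Gamma^n_t+\int_{(r,t]}\dd M^n_v\,R_{v-}.
\]
Two applications of \eqref{restart} give
\[
\ell_n(\Gamma^n)=\ell_n(R_s\one_{[s,T]})=\ell_n(W(X^n_s)\one_{[s,T]})-\ell_n(W(X^n_r)\one_{[r,T]}).
\]
Thus $(\Gamma^n)$ and $(R_s\one_{[s,T]})$ are null. Moreover $\E|R_t|^2\le C(t-r)$ by Gronwall's inequality, and hence $\E|R_s-\Gamma^n_s|^2\le C(s-r)^2$.

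Divide $[r,s]$ into intervals $[t_p,t_{p+1}]$ of equal length $\Delta$, and write $\Delta_p$ for increments over them. Apply the preceding paragraph to each interval. We obtain $\F_{t_{p+1}}$-measurable variables $R^n_p$ such that $(R^n_p\one_{[t_{p+1},T]})$ is null and $\|R^n_p-\Delta_p\Gamma^n\|_2\le C\Delta$. By (R2), the sequence
\[
\sum_p\Delta_pS\;R^n_p\,\one_{[t_{p+1},T]}
\]
is null. Replacing $R^n_p$ by $\Delta_p\Gamma^n$ changes it in $\|\cdot\|_*$ by at most $C\sum_p\|\Delta_pS\|_2\,\Delta\le C\sqrt\Delta$. Next,
\[
\Delta_pS\,\Delta_p\Gamma^n-\Delta_p[\![\Gamma^n,S]\!]=\int_{t_p}^{t_{p+1}}(S_{v-}-S_{t_p})\,\dd\Gamma^n_v+\int_{t_p}^{t_{p+1}}(\Gamma^n_{v-}-\Gamma^n_{t_p})\,\dd S_v .
\]
The processes $S$, $\Gamma^n$ and $[\![\Gamma^n,S]\!]$ are regular. Hence the partial sums of the right side are $O(\sqrt\Delta)$ in $L^2$, and
\begin{equation}\label{riemann}
\Big\|\sum_p\Delta_pS\,\Delta_p\Gamma^n\,\one_{[t_{p+1},T]}-[\![\Gamma^n,S]\!]\Big\|_*\le C\sqrt\Delta .
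\end{equation}
The constants do not depend on $n$ or $\Delta$, so (R1) finishes the proof.
\end{proof}

\begin{Lemma}\label{brackets}
If $W\in\WW$, then $[\sigma_i,W]\in\WW$ for $1\le i\le m$, and $[\sigma_0,W]\in\WW$ for every admissible drift.
\end{Lemma}

\begin{proof}
By \eqref{ito}, $[\![\Gamma^n,B^i]\!]=\int_0^\cdot\one_{(r,s]}W_i(X^n)\,\dd v$. Lemma \ref{cov} and (R3) give $W_i\in\WW$, which is the first assertion.

Since $W_i\in\WW$, (R2) shows that $\sum_p\Delta_pB^i\,W_i(X^n_{t_{p+1}})\one_{[t_{p+1},T]}$ is null. Write $W_i(X^n_{t_{p+1}})=W_i(X^n_{t_p})+\Delta_pW_i(X^n)$ and argue as for \eqref{riemann}. The sum is then seen to be within $C\sqrt\Delta$ of
\[
\Xi^{n,i}=\int_0^\cdot\one_{(r,s]}\big(W_i(X^n)\,\dd B^i+(DW_i\,\sigma_i)(X^n)\,\dd v\big).
\]
So $(\Xi^{n,i})$ is null.

Let $b_0$ be admissible, let $\eta>0$, and choose $w$ as in \eqref{admeq}. For $S=\int\!\!\int w\,\dd N$ we have $[\![\Gamma^n,S]\!]=\int\!\!\int\one_{(r,s]}\,wg_n\,\dd N$. Therefore the null sequence $\Gamma^n-[\![\Gamma^n,S]\!]-\sum_i\Xi^{n,i}$ equals
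\begin{equation}\label{rest}
\int_0^\cdot\!\!\int_{U_0}\one_{(r,s]}(1-w)g_n(X^n_{v-},u)\,\Nt(\dd v,\dd u)+\int_0^\cdot\one_{(r,s]}\,\widetilde a_n(X^n_v)\,\dd v,
\end{equation}
where
\[
\widetilde a_n=\Big[b_n-\int wc_n\,\dd\Pi,\;W\Big]+\int(1-w)\rho_n\,\dd\Pi+\sum_i\Big(\tfrac12D^2W(\sigma_i,\sigma_i)-DW_i\,\sigma_i\Big).
\]
Mollification does not increase the norms in \eqref{admeq}. Hence, uniformly in space,
\[
\|(1-w)g_n\|_{L^2(\Pi)}\le C\eta,\qquad\int|1-w||\rho_n|\,\dd\Pi\le C\|(1-w)c_n\|_{L^2(\Pi)}\|c_n\|_{L^2(\Pi)}\le C\eta,
\]
and $b_n-\int wc_n\,\dd\Pi$ is within $C\eta+o(1)$ of $b_0$ in $C^1$. Here $C$ does not depend on $w$. Expanding the brackets gives the identity
\[
\tfrac12D^2W(\sigma_i,\sigma_i)-DW_i\,\sigma_i=-\tfrac12[D\sigma_i\,\sigma_i,W]-\tfrac12[\sigma_i,W_i].
\]
Thus \eqref{rest} is within $C\eta+o(1)$, in $\|\cdot\|_*$, of $\int_0^\cdot\one_{(r,s]}\widetilde W(X^n)\,\dd v$, where
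\[
\widetilde W=[\sigma_0,W]-\tfrac12\sum_i[\sigma_i,W_i].
\]
By (R1) and (R3), $\widetilde W\in\WW$. The fields $[\sigma_i,W_i]$ lie in $\WW$ by the first assertion, so $[\sigma_0,W]\in\WW$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ibp}]
Lemmas \ref{start} and \ref{brackets} give $\HH\subset\WW$. Take $r=T$ in the definition of $\WW$. For $W\in\HH$ and bounded $\Theta$ we get
\[
\E[\Theta\,(\nabla\varphi_n\cdot W)(X^n_T)]\to0 .
\]
By a partition of unity, $\chi e_j$ is a finite sum $\sum_l\alpha_lW^{(l)}$ with $\alpha_l\in C_c^\infty$ and $W^{(l)}\in\HH$. Take $\Theta=\alpha_l(X^x_T)$ and use $\alpha_l(X^n_T)\to\alpha_l(X^x_T)$ in $L^1$. It follows that $\E[(\chi\,\partial_j\varphi_n)(X^n_T)]\to0$, contrary to \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
The given point $x$ lies in $O$. Choose $\chi$ as in Proposition \ref{ibp}, equal to $1$ near $x$. For $s>0$ let $\mu_y=\chi\cdot\widehat P_s(y,\cdot)$. Proposition \ref{ibp} and Lemma \ref{allard} show that
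\begin{equation}\label{ui}
\lim_{\delta\downarrow0}\ \sup_{|y-x|\le1}\ \sup_{|A|\le\delta}\mu_y(A)=0 .
\end{equation}
The map $y\mapsto\mu_y$ is weakly continuous. By Lusin's theorem, a Borel function $g$ with $|g|\le1$ agrees with a continuous function bounded by $1$ outside a subset of $\operatorname{supp}\chi$ of arbitrarily small measure. With \eqref{ui}, this shows that $\widehat P_s(\chi g)$ is continuous at $x$. For $|f|\le1$, $s<t$ and $y$ near $x$,
\[
|\widehat P_tf(y)-\widehat P_s(\chi\widehat P_{t-s}f)(y)|\le\widehat P_s(1-\chi)(y)\le Cs .
\]
Letting $s\downarrow0$ shows that $\widehat X$ is strong Feller at $x$. Lemma \ref{local} now gives (ii).

For (iii), let $A\subset\R^d\times\Ss$ be a null set. By \eqref{close}, \eqref{ui} and the bound on $\widehat P_s(1-\chi)$, every point has a neighborhood on which $P_s(\cdot,A)\le Cs$. Hence $P_s(\cdot,A)\to0$ uniformly on compact sets. For compact $\mathcal K$, the Markov property at time $t-s$ gives
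\[
P_t(z,A)\le\PP_z\{t<\zeta,\ Z\text{ leaves }\mathcal K\text{ by time }t\}+\sup_{\mathcal K}P_s(\cdot,A).
\]
Let $s\downarrow0$, and then let $\mathcal K$ exhaust the state space.
\end{proof}

\section{Analytic and Smooth Diffusion Coefficients}\label{s5}

\citet{XZ} assume the strong Feller property of the diffusion part rather than a bracket condition. We now ask whether that hypothesis suffices when $\Pi$ is infinite. The answer depends on the regularity class of the coefficients.

We use the following observation twice. \emph{A diffusion with $C_b^\infty$ coefficients that is strong Feller at $x$ has transition densities from $x$.} Indeed, its solutions form a flow of diffeomorphisms \citep{Kunita}. If $|A|=0$, Fubini's theorem gives $P_t\one_A=0$ a.e., and continuity gives $P_t\one_A(x)=0$.

\begin{Theorem}\label{analytic}
Suppose Assumption \ref{A} holds. Suppose that, for each $k$, the coefficient $\sigma(\cdot,k)$ and some admissible drift $b_0(\cdot,k)$ are real analytic, and that the diffusion
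\[
\dd Y_t=b_0(Y_t,k)\,\dd t+\sigma(Y_t,k)\,\dd B_t
\]
is strong Feller. Then $(X,\La)$ is strong Feller and has transition densities.
\end{Theorem}

\begin{proof}
By Theorem \ref{main}, it suffices to show that $\HH_k$ spans $\R^d$ at each $x$. Suppose it does not. Then the Lie algebra generated on $\R^{1+d}$ by $\partial_t+\sigma_0,\sigma_1,\dots,\sigma_m$ has rank at most $d$ at $(0,x)$. By the theorem of \citet{Nagano}, a Lie algebra of analytic vector fields has an integral submanifold through every point. So these fields are tangent to a local submanifold $M\ni(0,x)$ of dimension at most $d$.

The Stratonovich form of the equation shows that $(t,Y_t)$ stays in $M$ up to a positive stopping time. As $\partial_t+\sigma_0$ is tangent to $M$, each time slice $M_t$ has dimension at most $d-1$. Now cut off the coefficients away from $x$. The resulting diffusion gives positive probability to the null set $M_t$ for small $t$. It is also strong Feller at $x$, by Lemma \ref{local}. This contradicts the observation above.
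\end{proof}

\begin{Theorem}\label{counter}
Let $L$ be any L\'evy process in $\R^r$ with infinite L\'evy measure. There is $\phi\in C_b^\infty(\R^{1+r})$ with the following properties, where $B$ is an independent Brownian motion in $\R^{1+r}$ and $e_1$ is the first coordinate vector.
\begin{enumerate}
\item[(i)] The diffusion $\dd Y_t=e_1\,\dd t+\phi(Y_t)\,\dd B_t$ is strong Feller and has transition densities.
\item[(ii)] The process $\dd X_t=e_1\,\dd t+\phi(X_t)\,\dd B_t+(0,\dd L_t)$ is not strong Feller, and its law at time $1$ from the origin has no density.
\end{enumerate}
\end{Theorem}

For a driftless subordinator with bounded jumps and infinite L\'evy measure, this example satisfies every hypothesis of Theorem 5.2 of \citet{XZ} except the finiteness of $\Pi$.

The proof rests on an open set that meets all horizontal lines but that the graph of $L$ is likely to avoid. The use of critical percolation in its construction is borrowed from work on Kakeya sets; see \citet{BK}.

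\begin{Lemma}\label{perc}
Let $L$ be a real L\'evy process with infinite L\'evy measure, and let $0<a<a'$ and $\e>0$. There is an open set $O\subset(a,a')\times\R$ that meets every horizontal line and satisfies $\PP\{(t,L_t)\in O\text{ for some }t\}<\e$.
\end{Lemma}

\begin{proof}
The law of $L_t$ has no atoms for $t>0$ \citep[Theorem 27.4]{Sato}. Let $p_n$ be the probability that a Galton--Watson process with Binomial$(2,\frac12)$ offspring reaches generation $n$. Since $p_{n+1}=p_n-p_n^2/4$, we can fix $n$ with $p_n<\e/4$.

We choose times $t_v\in(a,a')$ for binary words $v$ of length at most $n$, and successively finer partitions $\mathcal P_1,\dots,\mathcal P_n$ of $\R$, each into half-open dyadic intervals of equal length. Start from any $t_\emptyset\in(a,a')$. For $|v|=j<n$, set $t_{v0}=t_v$ and $t_{v1}=t_v+\delta_{j+1}$. Take $\delta_{j+1}$ so small that the times of generation $j+1$ are distinct and lie in $(a,a')$. For $j\ge1$, require also that, outside an event of probability $\e/(8n)$, each $L_{t_{v1}}$ lies in the same interval of $\mathcal P_j$ as $L_{t_v}$. This is possible by stochastic continuity and the absence of atoms. Then take $\mathcal P_{j+1}$ so fine that, outside an event of probability $\e/(8n)$, the values of $L$ at the times of generation $j+1$ lie in distinct intervals.

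On an event $\Omega_0$ of probability at least $1-\e/4$, the following then holds for all $j\le n$ and all words $v,v'$ of length $n$:
\begin{equation}\label{tree}
L_{t_v},L_{t_{v'}}\text{ lie in the same interval of }\mathcal P_j\iff v,v'\text{ share their first $j$ letters}.
\end{equation}

Attach an independent fair coin to each pair $(j,I)$ with $I\in\mathcal P_j$. For $y\in\R$, let $v(y)$ be the word whose $j$th letter is the coin of the interval of $\mathcal P_j$ containing $y$. Consider the event
\[
A=\{v(L_{t_v})=v\text{ for some word $v$ of length }n\}.
\]
Fix a path in $\Omega_0$. By \eqref{tree}, each word of length $j\ge1$ has its own interval of $\mathcal P_j$. Call the word open if the coin of that interval equals its last letter. Words are open independently with probability $\frac12$, and $A$ occurs exactly when some word of length $n$ has all its nonempty prefixes open. This has probability $p_n$. Averaging over the path, we find a deterministic choice of coins with $\PP(A)<\e/2$.

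For this choice, let $F$ be the closure of $\{(t_{v(y)},y):y\in\R\}$. It meets every horizontal line. Almost surely, $L$ is continuous at each $t_v$ and no $L_{t_v}$ is dyadic. So, up to a null event, the closure of the graph of $L$ over $[0,a']$ meets $F$ only on $A$. That closure is compact. Hence the probability that it meets the open $\rho$-neighborhood of $F$ is less than $\e$ for small $\rho$. Take this neighborhood as $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Some coordinate of $L$, say the first, has infinite L\'evy measure. Apply Lemma \ref{perc} to it on all rational intervals $(a,a')$ with $0<a<a'<1$, with values of $\e$ summing to $\frac12$. Let $O'\subset\R^2$ be the union of the resulting sets and of $(\R\setminus[0,1])\times\R$. Put $O=O'\times\R^{r-1}$. Then $O$ meets every nontrivial segment parallel to $e_1$, and
\begin{equation}\label{avoid}
\PP\{(t,L_t)\notin O\text{ for all }t\in[0,1]\}\ge\tfrac12 .
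\end{equation}
Choose $\phi\in C_b^\infty$ with $\{\phi\ne0\}=O$.

(i) By Theorem \ref{main}(ii), $Y$ is strong Feller at each point of $O$. Let $x$ be arbitrary and $t>0$. A path of $Y^x$ that avoided $O$ during $(0,t)$ would be the segment $x+se_1$, which is impossible. So $Y^x$ a.s.\ lies in $O$ at some rational time in $(0,t)$. Given $\eta>0$, there is therefore a finite set $J\subset(0,t)$ such that $\tau=\min\{s\in J:Y^x_s\in O\}$ is finite with probability at least $1-\eta$. For $|f|\le1$, the Markov property gives
\[
\Big|P_tf(y)-\sum_{s\in J}\E[P_{t-s}f(Y^y_s);\tau=s]\Big|\le\eta .
\]
As $y\to x$ we have $Y^y_s\to Y^x_s$ in probability, and $Y^x_s\in O$ on $\{\tau=s\}$. So the sum is continuous at $x$, and hence so is $P_tf$. Densities exist by the observation at the start of this section.

(ii) Start $X$ at the origin. The process $(t,L_t)$ solves the equation until it first enters $O$. By pathwise uniqueness and \eqref{avoid},
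\[
\PP_0\{X^1_t=t\text{ for all }t\le1\}\ge\tfrac12 .
\]
Thus $X_1$ has no density. By the Markov property at time $s\in(0,\frac12)$, each hyperplane $\{x_1=s+\frac12\}$ has positive $P_{1/2}(y,\cdot)$-measure for some $y$. Suppose $X$ were strong Feller, and let $(y_i)$ be dense in $\R^{1+r}$. Then each of these uncountably many disjoint hyperplanes would have positive mass under the finite measure $\sum_i2^{-i}P_{1/2}(y_i,\cdot)$. This is impossible.
\end{proof}

\section{Exponential Ergodicity}\label{s6}

By a standard argument, Theorem \ref{main} extends the ergodic theorem of \citet[Theorem 6.3]{XZ} to the present processes. Let $\mathcal A$ be the integro-differential generator of $Z$. For $f\ge1$, the process is \emph{$f$-exponentially ergodic} if there are a probability measure $\pi$, a number $\theta<1$ and a finite function $\Psi$ such that
\[
\sup_{|g|\le f}|P_tg(z)-\pi(g)|\le\Psi(z)\theta^t\qquad\text{for all $z$ and $t\ge0$}.
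\]

\begin{Theorem}
Suppose that each $(x,k)$ satisfies one of the conditions for the strong Feller property in Theorem \ref{main}. Suppose that some nonnegative $C^2$ function $V$ with compact sublevel sets satisfies $\mathcal AV\le-\alpha V+\beta$, where $\alpha,\beta>0$. Then $\zeta=\infty$. Moreover, $Z$ is $(1+V)$-exponentially ergodic if and only if there is a point $z_*$ such that, for every $z$ and every neighborhood $G$ of $z_*$, $P_t(z,G)>0$ for all large $t$.
\end{Theorem}

\begin{proof}
It\^o's formula and localization give $\zeta=\infty$ and $P_tV\le e^{-\alpha t}V+\beta/\alpha$. For necessity, take $z_*$ in the support of $\pi$.

For sufficiency, let $d_t(z,z')=\sup_A|P_t(z,A)-P_t(z',A)|$, which is nonincreasing in $t$. It is continuous in $(z,z')$ for $t>0$, because a product of two strong Feller kernels is continuous in total variation \citep[Chapter 1]{Revuz}. Choose a neighborhood $G$ of $z_*$ with $d_1<1$ on $G\times G$. For each pair $(z,z')$ the hypothesis then gives $d_{t+1}(z,z')<1$ for large $t$. By compactness, for each $R$ there is $T\ge1$ with
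\[
\sup\{d_T(z,z'):V(z)+V(z')\le R\}<1 .
\]
We use Harris' theorem in the form given by \citet{Hairer}, following \citet{HM}. It states that this bound, together with $P_TV\le\lambda V+K$, $\lambda<1$ and $R>2K/(1-\lambda)$, yields a unique invariant law and geometric convergence of $P_{nT}$ in the $(1+V)$-norm. Apply it with $\lambda=e^{-\alpha}$ and $K=\beta/\alpha$. The bound on $P_tV$ extends the convergence to all times.
\end{proof}

\section{Concluding Remarks}\label{s7}

Jumps of finite activity and locally bounded switching have no effect on the strong Feller property. Jumps of infinite activity can destroy it, whatever the L\'evy measure, but not when the diffusion part satisfies H\"ormander's condition with an admissible drift. In particular they cannot destroy it when the diffusion part is analytic.

Brackets among the diffusion fields need nothing beyond Assumption \ref{A}, and for multiplicative L\'evy noise the brackets with the drift need no condition on the L\'evy measure. For a general coefficient $c$, drift brackets use the tail condition \eqref{admeq}. We do not know whether, for jumps of finite variation, it can be replaced by Lipschitz continuity of $x\mapsto c(x,k,\cdot)$ in $L^1(\Pi)\cap L^2(\Pi)$ alone. The method also gives no modulus of continuity for $P_tf$, and it requires smooth $\sigma$. It therefore does not contain the elliptic results of \citet{KZ} for non-Lipschitz coefficients.

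\begin{thebibliography}{99}\small
\bibitem[Allard(1986)]{Allard} Allard, W.~K. (1986). An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} 44, 1--28.
\bibitem[Bate and Weigt(2025)]{BW} Bate, D. and Weigt, J. (2025). Alberti representations and rectifiability of metric spaces. arXiv:2501.02948.
\bibitem[Bateman and Katz(2008)]{BK} Bateman, M. and Katz, N.~H. (2008). Kakeya sets in Cantor directions. \emph{Math. Res. Lett.} 15, 73--81.
\bibitem[Cass(2009)]{Cass} Cass, T. (2009). Smooth densities for solutions to stochastic differential equations with jumps. \emph{Stochastic Process. Appl.} 119, 1416--1435.
\bibitem[Cheng(2026)]{Cheng} Cheng, Y. (2026). Minorization and exponential ergodicity for degenerate diffusions with countable switching. arXiv:2610.27680.
\bibitem[De Philippis and Rindler(2016)]{DPR} De Philippis, G. and Rindler, F. (2016). On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} 184, 1017--1039.
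\bibitem[Dong et~al.(2013)]{DPSZ} Dong, Z., Peng, X., Song, Y. and Zhang, X. (2013). Strong Feller properties for degenerate SDEs with jumps. arXiv:1312.7380.
\bibitem[Hairer(2010)]{Hairer} Hairer, M. (2010). \emph{Convergence of Markov Processes}. Lecture notes.
\bibitem[Hairer and Mattingly(2011)]{HM} Hairer, M. and Mattingly, J.~C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. \emph{Progr. Probab.} 63, 109--117.
\bibitem[Hao et~al.(2019)]{HPZ} Hao, Z., Peng, X. and Zhang, X. (2019). H\"ormander's hypoelliptic theorem for nonlocal operators. arXiv:1901.06621.
\bibitem[Kulik(2006)]{Kulik} Kulik, A. (2006). Stochastic calculus of variations for general L\'evy processes and its applications to jump-type SDE's with non-degenerated drift. arXiv:math/0606427.
\bibitem[Kunita(1990)]{Kunita} Kunita, H. (1990). \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press.
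\bibitem[Kunwai and Zhu(2020)]{KZ} Kunwai, K. and Zhu, C. (2020). On Feller and strong Feller properties and irreducibility of regime-switching jump diffusion processes with countable regimes. arXiv:2002.01422.
\bibitem[Nagano(1966)]{Nagano} Nagano, T. (1966). Linear differential systems with singularities and an application to transitive Lie algebras. \emph{J. Math. Soc. Japan} 18, 398--404.
\bibitem[Nualart(2006)]{Nualart} Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.
\bibitem[Revuz(1984)]{Revuz} Revuz, D. (1984). \emph{Markov Chains}, 2nd ed. North-Holland.
\bibitem[Sato(1999)]{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem[Shao(2015)]{Shao} Shao, J. (2015). Strong solutions and strong Feller properties for regime-switching diffusion processes in an infinite state space. arXiv:1506.08946.
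\bibitem[Xi et~al.(2018)]{XYZ} Xi, F., Yin, G. and Zhu, C. (2018). Regime-switching jump diffusions with non-Lipschitz coefficients and countably many switching states: existence and uniqueness, Feller, and strong Feller properties. arXiv:1810.08334.
\bibitem[Xi et~al.(2025)]{XZZ} Xi, F., Zhai, Y. and Zhang, Z. (2025). Stochastic Hamiltonian type jump diffusion systems with countable regimes: strong Feller property and exponential ergodicity. arXiv:2509.14951.
\bibitem[Xi and Zhu(2017)]{XZ} Xi, F. and Zhu, C. (2017). On Feller and strong Feller properties and exponential ergodicity of regime-switching jump diffusion processes with countable regimes. arXiv:1702.01048.
\bibitem[Xi et~al.(2020)]{XZW} Xi, F., Zhu, C. and Wu, F. (2020). On strong Feller property, exponential ergodicity and large deviations principle for stochastic damping Hamiltonian systems with state-dependent switching. arXiv:2005.10730.
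\bibitem[Zhang(2016)]{Zhang} Zhang, S.-Q. (2016). Regime-switching diffusion processes: strong solutions and strong Feller property. arXiv:1603.03619.
\end{thebibliography}

\end{document}
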